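\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Ht}{\widehat{H}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
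\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ttt}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{On orbifolds which are not finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{s:intro}

The categorical theory of orbifolds rests on a finiteness principle: if a vertex algebra $V$ has good finiteness properties and $G$ is a finite group of automorphisms, then so does $V^G$. Some statement of this kind is needed before one can describe $V^G$-modules, as in Kirillov's paper \cite{K}, by the quotient $\mathcal C/G$ of the category $\mathcal C$ of twisted $V$-modules.

Over $\C$ the principle is now a theorem. If $V$ is simple, of CFT type and $C_2$-cofinite, then $V^G$ is $C_2$-cofinite. This is due to Miyamoto \cite{Mi} for solvable groups and to Riesen \cite{Ri} in general; see also \cite[Theorem 2.1]{FG}. Strong rationality is inherited as well \cite{CM,Mc}, and the twisted modules form a $G$-equivariant modular category \cite{X}.

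In commutative algebra the corresponding theorem has no condition on the characteristic. By Noether's argument \cite{N}, the invariants of a finite group in a finitely generated algebra over any Noetherian ring are finitely generated. Vertex algebras over $\Z$ and $\Fp$, with actions of groups of order divisible by $p$, are the subject of modular moonshine \cite{BR}, and the category $\mathcal C/G$ makes sense in any characteristic. One would therefore expect the orbifold theorem to hold over $\Z$.

We show that it does not, even for unimodular lattices, and that finite generation itself is lost. Let $V_{L,R}$ be the lattice vertex algebra of $L$ over a commutative ring $R$; it is always $C_2$-cofinite. We prove four statements.

\begin{enumerate}
\item Let $G$ be any finite group whose Sylow $p$-subgroups are not cyclic. Then $G$ acts faithfully on $V_{L,\Z}$, for some even unimodular $L$, so that $V_{L,R}^G$ is not finitely generated for any ring $R$ in which $p$ is not invertible (Theorem~\ref{t:main}).

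\item For the groups $(\Z/2)^2$ and $(\Z/3)^2$ one can take $L=E_8$. In these cases the orbifold over $\Fp$ also has an infinite increasing chain of ideals, so its modules do not form a finite category (Theorem~\ref{t:small}, Corollary~\ref{c:chain}).

\item Over the ring $\Fp[s,t]$, finite generation fails for some action of every finite group of order divisible by $p$ (Theorem~\ref{t:family}).

\item Over $\C$, finite generation fails for a finite supergroup acting on a holomorphic lattice vertex superalgebra (Theorem~\ref{t:super}).
\end{enumerate}

We do not decide what happens over $\Z$ or $\Fp$ when the Sylow $p$-subgroups are cyclic or trivial.

The reason for (1) is that a vertex algebra, unlike a finitely generated commutative algebra, can contain all tensor powers of a representation as direct summands. Taking the augmentation ideal of the group ring, we find the whole negative part of Tate cohomology in $V^G$, and finitely many invariants cannot generate it.

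Several ideas come from earlier work. Tate cohomology of vertex algebras was introduced by Borcherds and Ryba \cite{BR}. The vanishing of products of negative classes is due to Benson and Carlson \cite{BC}. Our treatment of invertible objects is a weak form of coherence results such as \cite{Du}. The closest phenomenon in classical invariant theory is Richman's theorem \cite{Rn} that modular vector invariants need generators of unbounded degree. That theorem does not give our results, since the singular terms of operator products contract indices and can build invariants of any degree from small ones. Most of our argument is about controlling these contractions.

Section~\ref{s:lattice} collects facts on lattice vertex algebras over $\Z$. Section~\ref{s:networks} turns finite generation of an orbifold into a statement about tensor networks, and Section~\ref{s:invertible} evaluates networks of invertible objects. Section~\ref{s:tate} contains the group cohomology we need. Statements (1) and (2) are proved in Section~\ref{s:main}, (3) in Section~\ref{s:family}, and (4) in Section~\ref{s:super}.

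Everywhere below, $p$ is a prime and lattices are positive definite.

\section{Lattice vertex algebras over $\Z$}\label{s:lattice}

We write $Y(a,z)=\sum a_{(j)}z^{-j-1}$. Over any commutative ring $R$, the vertex subalgebra generated by vectors $u^1,\dots,u^s$ is spanned by the products
\begin{equation}\label{e:product}
u^{i_1}_{(j_1)}\cdots u^{i_r}_{(j_r)}\one,\qquad j_1,\dots,j_r\in\Z.
\end{equation}
Let $C_2(V)$ be the span of all $a_{(-j)}b$ with $j\ge 2$. We call $V$ \emph{$C_2$-cofinite} if $V/C_2(V)$ is a finitely generated $R$-module. Induction on the weight shows that a non-negatively graded $C_2$-cofinite vertex algebra is finitely generated.

We recall the integral form of a lattice vertex algebra \cite{Bo,DG}. For an integral lattice $L$ and $\al\in L$, put
$$
E(\al,z)=\exp\Bigl(\sum_{m>0}\al(-m)\frac{z^m}{m}\Bigr)=\sum_{m\ge0}s_{\al,m}z^m .
$$
Let $S(L)$ be the ring generated by all $s_{\al,m}$. It is the polynomial ring in the $s_{\al_i,m}$, $m>0$, where $\al_i$ is a basis of $L$. Then
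$$
V_{L,\Z}=\bigoplus_{\la\in L}S(L)e^\la
$$
is a vertex algebra over $\Z$ (a superalgebra if $L$ is odd), generated by the $e^{\pm\al_i}$. One has
\begin{equation}\label{e:vertex}
Y(e^\ga,z)\,fe^\nu=\eps(\ga,\nu)\,z^{(\ga,\nu)}E(\ga,z)\,\tau_\ga(f)\,e^{\ga+\nu}.
\end{equation}
Here $\eps$ is the usual sign cocycle, and $\tau_\ga$ is the automorphism of $S(L)[z^{-1}]$ given by $E(\beta,w)\mapsto(1-w/z)^{(\ga,\beta)}E(\beta,w)$. We put $V_{L,R}=V_{L,\Z}\ttt R$. If $L$ is even and unimodular, then $V_{L,\Z}$ is self-dual, and $V_{L,\C}$ is strongly rational and holomorphic.

\begin{lemma}\label{l:C2}
$V_{L,R}$ is $C_2$-cofinite for every $R$.
\end{lemma}
\begin{proof}
It is enough to treat $R=\Z$. For $f\in S(L)$ write $\tau_\ga^{-1}(f)=\sum_{i\ge0}f_iz^{-i}$. By \eqref{e:vertex},
$$
z^{(\ga,\la-\ga)}E(\ga,z)fe^\la=\pm\sum_{i\ge0}z^{-i}\,Y(e^\ga,z)f_ie^{\la-\ga}.
$$
On the right, the coefficients of positive powers of $z$ lie in $C_2$. Hence $s_{\ga,m}S(L)e^\la\subset C_2$ whenever $m>(\ga,\ga)-(\ga,\la)$.

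Taking $\ga=\pm\al_i$ and $m=0$, we see that only finitely many $\la$ contribute to $V/C_2$. Each contribution is a quotient of a ring $S(L)/I$ over which the series $E(\pm\al_i,z)$ are polynomials. These polynomials are inverse to each other, so their non-constant coefficients are nilpotent. Thus $S(L)/I$ is a finitely generated abelian group.
\end{proof}

Now suppose that $L$ contains the root lattice $A=A_{n-1}\subset\Z^n$. We normalize $\eps$ so that on $A$ it agrees with the cocycle of $\Z^n$. The operators $e^\al_{(0)}$, for roots $\al$ of $A$, generate an action of $\mathfrak{sl}_n$ on $V_{L,\Q}$ by derivations which preserve weights.

Their divided powers preserve $V_{L,\Z}$, as is well known \cite{Bo,GL}. Indeed, it suffices to check this on the generators $e^\la$. The vector $(e^\al_{(0)})^re^\la$ is the residue of $\prod_{i<j}(z_i-z_j)^2$ times a symmetric series with coefficients in $V_{L,\Z}$. Expanding one of the two Vandermonde factors gives $r!$ equal integral terms.

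So the group scheme $\SL_n$ acts on $V_{L,\Z}$ by automorphisms. Let $U$ be its standard representation. By an \emph{exterior word} we mean a tensor product of exterior powers of $U$. An \emph{$\SL_n$-map} is a map of modules over the group scheme.

\begin{lemma}\label{l:summands}
Assume that $p\nmid n$, and let $V=V_{L,\Zp}$. Denote by $V_{\le d}$ the sum of the weight spaces of weight at most $d$. Then, as $\SL_n$-modules:
\begin{enumerate}
\item each $V_{\le d}$ is a direct summand of a finite direct sum of exterior words;
\item if $n\mid m$, then $U^{\ttt m}$ is a direct summand of a finite direct sum of copies of $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work over $\Zp$. Let $K=L\cap A^\perp$. We have $nL\subset A\oplus K$ and $E(\la,z)=E(n\la,z)^{1/n}$. Since $n$ is invertible, $S(L)=S(A)\ttt S(K)$.

Consider a coset $\la_0+A$ in $L$. Its orthogonal projection to $A\ttt\Q$ is a class $i\in A^*/A$. Use the vectors $\eps(\al,\la_0)e^{\al+\la_0}$, $\al\in A$, as a basis over $S(L)$. Then \eqref{e:vertex} shows that
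$$
\bigoplus_{\la\in\la_0+A}S(L)e^\la\simeq M_i\ttt S(K),\qquad M_i=\bigoplus_{\nu\in i}S(A)e^\nu,
$$
where $\SL_n$ acts trivially on $S(K)$, and the module $M_i$ depends only on $i$. Thus $V$ is a direct sum of modules $M_i$, and $M_0$ occurs.

The same applies to $F=V_{\Z^n,\Zp}$. Its part of total charge $m$ is a non-zero direct sum of copies of $M_i$ with $i=m\bmod n$. On the other hand, $F$ is generated by the vectors $e^{\pm\delta_a}$, where $\delta_a$ is the standard basis of $\Z^n$, and their modes satisfy the Clifford relations. So $F$ is the fermionic Fock module
$$
F=\La\bigl(U\oplus U\oplus\cdots\bigr)\ttt\La\bigl(U^*\oplus U^*\oplus\cdots\bigr).
$$
As $\La^jU^*\simeq\La^{n-j}U$, this is a direct sum of exterior words. Since $V_{\le d}$ is a summand of $V$ of finite rank, (1) follows. Finally, $U^{\ttt m}$ is a summand of the part of $F$ of charge $m$, which gives (2).
\end{proof}

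\section{Orbifolds and tensor networks}\label{s:networks}

\begin{definition}
Let $M_1,\dots,M_t$ be objects of an $R$-linear symmetric monoidal category, and let $\F$ be a set of morphisms between tensor words in the $M_i$. A \emph{network} over $\F$ is a composition of permutations of factors and of morphisms $\id\ttt f\ttt\id$, $f\in\F$, in which the target word of each step is the source word of the next. We denote by $\langle\F\rangle$ the $R$-span of the networks.
\end{definition}

We use the following form of the first fundamental theorem of invariant theory.

\begin{theorem}[{\cite[Section 3]{Do}, \cite[Section 4]{BEEO}}]\label{t:webs}
Over any field, every homomorphism between exterior words, regarded as modules over the algebraic group $\GL_n$, is a linear combination of networks over the products $\La^aU\ttt\La^bU\to\La^{a+b}U$ and the coproducts $\La^{a+b}U\to\La^aU\ttt\La^bU$.
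\end{theorem}

Let $\F_0$ be the finite set formed by these maps for $a+b\le n$, together with the isomorphism $\La^nU\simeq\one$ and its inverse. Then every $\SL_n$-map between exterior words lies in $\langle\F_0\rangle$. Indeed, such a map is zero unless the degrees of the two words are congruent modulo $n$. In that case it becomes a $\GL_n$-map after we add factors $\La^nU$ to one side.

For the rest of this section, $R_0$ is a $\Zp$-algebra and $R=R_0/pR_0$. A bar denotes reduction modulo $p$. We fix $n$ prime to $p$, a lattice $L\supset A_{n-1}$, and a homomorphism from a finite group $G$ to $\SL_n(R_0)$. Thus $G$ acts on $U=R_0^n$ and on $V_{L,R_0}$.

\begin{definition}\label{d:visible}
Let $H\subset G$ be a subgroup. An $R_0H$-module $Y$ is \emph{visible} in $U$ in either of the following cases:
\begin{enumerate}
\item $H=G$ and $Y=U$;
\item $R_0$ and $R_0[G/H]$ are direct summands of the $G$-module $U$, and $Y$ is a direct summand of the $H$-module $U$.
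\end{enumerate}
\end{definition}

\begin{proposition}\label{p:reduction}
Let $Y$ be visible in $U$. Assume that some finitely generated vertex subalgebra $W\subset V_{L,R}^G$ contains the image of $V_{L,R_0}^G$. Then there is a finite set $\F$ of $RH$-homomorphisms between tensor words in $\bar Y$ and the $\La^j\bar U$ with the following property: if $n\mid m$ and $x\in(Y^{\ttt m})^H$, then $\bar x\colon\one\to\bar Y^{\ttt m}$ lies in $\langle\F\rangle$.
\end{proposition}
\begin{proof}
Put $V=V_{L,\Fp}$. Let $u^1,\dots,u^s\in V_{\le d}\ttt R$ generate $W$. By Lemma~\ref{l:summands}(1), there are finitely many exterior words $T_a$ over $\Fp$ and $\SL_n$-maps $\iota_a\colon V_{\le d}\to T_a$, $\pi_a\colon T_a\to V_{\le d}$ with $\sum\pi_a\iota_a=\id$. The vectors $\iota_a(u^i)$ are $G$-invariant. Regard them as morphisms $\one\to T_a\ttt R$, and let $\F_1$ be the union of $\F_0$ with these morphisms.

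We claim that $q(w)\in\langle\F_1\rangle$ for every $w\in W$ and every $\SL_n$-map $q\colon V\to(\Fp^n)^{\ttt l}$. We may assume that $w$ is a product \eqref{e:product}. Then $w=\Phi(u^{i_1}\ttt\dots\ttt u^{i_r})$, where
$$
\Phi\colon V_{\le d}^{\ttt r}\to V,\qquad v^1\ttt\dots\ttt v^r\mapsto v^1_{(j_1)}\cdots v^r_{(j_r)}\one
$$
is an $\SL_n$-map. Therefore
$$
q(w)=\sum_{a_1,\dots,a_r}\bigl[q\,\Phi\,(\pi_{a_1}\ttt\dots\ttt\pi_{a_r})\bigr]
\bigl(\iota_{a_1}(u^{i_1})\ttt\dots\ttt\iota_{a_r}(u^{i_r})\bigr).
$$
The maps in square brackets are $\SL_n$-maps between exterior words, so they lie in $\langle\F_0\rangle$. This proves the claim.

Let $n\mid l$ and $y\in(U^{\ttt l})^G$. By Lemma~\ref{l:summands}(2), the identity of $U^{\ttt l}$ is a finite sum $\sum q_br_b$, where $r_b\colon U^{\ttt l}\to V_{L,R_0}$ and $q_b\colon V_{L,R_0}\to U^{\ttt l}$ are $\SL_n$-maps defined over $\Zp$. The vectors $r_b(y)$ are $G$-invariant, so their reductions lie in $W$. Hence $\bar y\in\langle\F_1\rangle$. This settles case (1) of Definition~\ref{d:visible}.

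In case (2), let $e_0\in U$ generate the trivial summand, and let $e_H\in U$ be the basis vector of the coset $H$. Let $\kappa_0,\kappa_H\colon U\to R_0$ be the corresponding coordinate functions, and $\pi\colon U\to Y$ the projection. All three maps are $H$-equivariant. Given $x$, put
$$
y=\sum_{g\in G/H}g\bigl(e_H\ttt x\ttt e_0^{\ttt(n-1)}\bigr)\in\bigl(U^{\ttt(m+n)}\bigr)^G .
$$
Then $x=(\kappa_H\ttt\pi^{\ttt m}\ttt\kappa_0^{\ttt(n-1)})(y)$. So we can take $\F=\F_1\cup\{\bar\kappa_0,\bar\kappa_H,\bar\pi\}$.
\end{proof}

\section{Networks of invertible objects}\label{s:invertible}

In this section $\mathcal Q$ is an additive symmetric monoidal category, $R=\End(\one)$, and $D$ is an invertible object of $\mathcal Q$. The tensor product makes
$$
\A(D)=\bigoplus_{m\in\Z}\Hom(\one,D^{\ttt m})
$$
a graded $R$-algebra. Every automorphism of an invertible object is multiplication by a unit of $R$. In particular, homogeneous elements of $\A(D)$ commute up to units.

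\begin{proposition}\label{p:invertible}
Let $M_1=D,M_2,\dots,M_t$ be finite direct sums of invertible objects, and let $\F$ be a finite set of morphisms between tensor words in the $M_i$. Then all morphisms $\one\to D^{\ttt m}$ in $\langle\F\rangle$, for all $m\ge0$, lie in one subalgebra of $\A(D)$ generated by finitely many homogeneous elements.
\end{proposition}
\begin{proof}
Replace $M_2,\dots,M_t$ by their invertible summands, and the elements of $\F$ by their matrix entries. This reduces the proof to the case where all $M_i$ are invertible. We will show that the value of a network then depends, up to a unit, only on the number of times each element of $\F$ is used.

For morphisms $f,g$ between invertible objects, write $f\sim g$ if $f\ttt\id_X$ and $g\ttt\id_{X'}$ are isomorphic as arrows for some invertible $X,X'$. This is an equivalence relation compatible with $\ttt$. We have $f\ttt g\sim g\ttt f$, and every isomorphism is equivalent to $\id_\one$. Two equivalent morphisms $\one\to D^{\ttt m}$ differ by a unit of $R$.

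Let $g\colon X\to Y$ and $f\colon Y\to Z$. The symmetry $\sigma_{Y,Y}$ is a unit $c$, so
$$
c\,(fg)\ttt\id_Y=(f\ttt\id_Y)\,\sigma_{Y,Y}\,(g\ttt\id_Y)=(f\ttt g)\,\sigma_{X,Y}.
$$
Thus $fg\sim f\ttt g$. Write $\F=\{f_1,\dots,f_s\}$. It follows that a network which uses $f_i$ exactly $a_i$ times is equivalent to $f^a=\bigotimes_i f_i^{\ttt a_i}$.

Let $\deg f_i\in\Z^t$ record the number of occurrences of each $M_j$ in the target of $f_i$ minus the number in its source. By Gordan's lemma the monoid
$$
\Gamma=\Bigl\{a\in\Z_{\ge0}^s\ \Big|\ \sum a_i\deg f_i\in\Z\cdot(1,0,\dots,0)\Bigr\}
$$
is finitely generated. For $a\in\Gamma$, the target of $f^a$ is isomorphic to its source tensored with a power of $D$. So $f^a$ is equivalent to a homogeneous element $x_a\in\A(D)$, and $x_{a+b}=x_ax_b$ up to a unit. Every network $\one\to D^{\ttt m}$ is a unit multiple of some $x_a$. Hence the $x_a$, for $a$ in a finite generating set of $\Gamma$, generate the required subalgebra.
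\end{proof}

\section{Tate cohomology of $(\Z/p)^2$}\label{s:tate}

In this section $k=\Fp$ and $E=(\Z/p)^2$. Let $I_E$ be the augmentation ideal of $\Z E$, and $\Om=I_E\ttt k$. For the standard facts used below see \cite{Be,Br}.

Let $\St$ be the stable category of finite-dimensional $kE$-modules, so that $\Hom_\St(M,N)=\Ht^0(E,\Hom_k(M,N))$. The object $\Om$ is invertible in $\St$, and
$$
\Hom_\St(k,\Om^{\ttt m})=\Ht^{-m}(E,k),\qquad m\in\Z .
$$
Under this identification the tensor product is the cup product, up to sign.

Let $t_1,t_2\in H^2(E,k)$ be the reductions of a basis of $H^2(E,\Z)$, and $P=k[t_1,t_2]$. Then $H^*(E,k)$ is a free $P$-module, and $H^*(E,M)$ is finitely generated over $P$ for every $M$.

The next lemma is a special case of \cite{BC}. We include the short proof.

\begin{lemma}\label{l:negative}
Every class of negative degree in $\Ht^*(E,k)$ is killed by a power of $t_1$. The product of two such classes is zero.
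\end{lemma}
\begin{proof}
Let $\deg y<0$ and $2j+\deg y\ge0$. Then $h_1=t_1^jy$ and $h_2=t_2^jy$ lie in $H^*(E,k)$, and $t_2^jh_1=t_1^jh_2$. By freeness, $h_1\in t_1^jH^*(E,k)$. As $\deg h_1<2j$, we get $h_1=0$.

Since $t_1$ is not a zero divisor in $H^*(E,k)$, it follows that $yz=0$ whenever $\deg(yz)\ge0$. Suppose that $\deg x<0$ and $xy\ne0$. By Tate duality there is $z$ with $0\ne xyz\in\Ht^{-1}(E,k)$. But then $\deg(yz)\ge0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:integral}
Let $\xi\in P$ be homogeneous and non-zero, and let $m>\deg\xi$ be even. Then there is $x\in(I_E^{\ttt m})^E$ whose class $[\bar x]\in\Ht^{-m}(E,k)$ satisfies $\xi[\bar x]\ne0$.
\end{lemma}
\begin{proof}
Write $m=\deg\xi+2j$, and lift $\xi$ and $t_1$ to integral classes. Then $\xi t_1^j\ne0$ in $H^m(E,\Z)$. The cup product
$$
\Ht^{-m}(E,\Z)\times H^m(E,\Z)\to\Z/p^2
$$
is a perfect pairing. So there is a class $[x]\in\Ht^{-m}(E,\Z)=\Ht^0(E,I_E^{\ttt m})$ with $\xi[x]\ne0$ in $\Ht^{-2j}(E,\Z)$. The last group is dual to $H^{2j}(E,\Z)$, which is killed by $p$ by the K\"unneth formula. Therefore it embeds in $\Ht^{-2j}(E,k)$.
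\end{proof}

The exterior powers of $\Om$ need not be invertible in $\St$, so we pass to a quotient. For a homogeneous non-zero $\xi\in P$, the morphisms whose Tate classes are killed by $\xi$ form a tensor ideal of $\St$. Let $\St_\xi$ be the quotient category. In it $\End(\one)=k$, and $\A(\Om)$ is the quotient of $\Ht^*(E,k)$ by the annihilator of $\xi$.

\begin{definition}
A $kE$-module is \emph{generically split} if, for some $\xi$, it is isomorphic in $\St_\xi$ to a finite, possibly empty, direct sum of invertible objects.
\end{definition}

The category $\St_{\xi\xi'}$ is a quotient of $\St_\xi$. So one $\xi$ serves for any finite set of generically split modules, and such modules are closed under direct sums and tensor products.

\begin{lemma}\label{l:split}
\begin{enumerate}
\item If $Q$ is a permutation module, then all exterior powers of $\Om\oplus Q$ are generically split.
\item If $p=2$, then every $kE$-module is generically split.
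\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each subgroup $C\subset E$ of order $p$, choose a non-zero linear form in $t_1,t_2$ which restricts to zero on $C$. Let $\xi_0$ be the product of these forms. It kills the identity of any module induced from a proper subgroup. The module $\La^bQ$ has a basis permuted up to sign, and a $p$-group has no non-trivial characters over $k$. So $\La^bQ$ is a sum of trivial modules and modules induced from proper subgroups, and is generically split. It remains to treat $M=\La^j\Om$ for $1\le j\le p^2-1$.

We have $\dim M=\binom{p^2-1}{j}\equiv\pm1\pmod p$, so $M\ttt M^*=k\oplus T$ for some module $T$. It suffices to show that a power of $\xi_0$ kills $\id_T$. Put
$$
\HH(X)=\Ht^*(E,X)[\xi_0^{-1}]=H^*(E,X)[\xi_0^{-1}].
$$
This is a Noetherian module over $P[\xi_0^{-1}]$. Consider the exact sequences
$$
0\to\La^i\Om\to\La^i(kE)\to\La^{i-1}\Om\to0,\qquad 1\le i\le j .
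$$
No non-empty proper subset of $E$ is invariant under all translations. So the middle term is a sum of modules induced from proper subgroups. This remains true after dualizing and after tensoring with any $X$, and $\HH$ vanishes on such modules. The long exact sequences give isomorphisms of ungraded $P[\xi_0^{-1}]$-modules
$$
\HH(M\ttt X)\simeq\HH(X)\simeq\HH(M^*\ttt X)
$$
for all $X$. Hence $\HH(X)\oplus\HH(T\ttt X)\simeq\HH(X)$. A surjective endomorphism of a Noetherian module is injective, so $\HH(T\ttt X)=0$. Taking $X=T^*$ gives the claim.

(2) By the classification of modules over the Klein four-group \cite[Vol.~I, Section 4.3]{Be}, an indecomposable module is free, or stably isomorphic to a power of $\Om$, or periodic. If $T$ is periodic, the spaces $\Ht^i(E,\End T)$ have bounded dimension. The graded pieces of $P$ do not, so some non-zero $\xi$ kills $\id_T$.
\end{proof}

\begin{corollary}\label{c:bound}
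Let $\F$ be a finite set of $kE$-homomorphisms between tensor words in $\Om$ and finitely many generically split modules. Then for every sufficiently large even $m$ there is $x\in(I_E^{\ttt m})^E$ such that $\bar x\notin\langle\F\rangle$.
\end{corollary}
\begin{proof}
Choose $\xi$ which serves for all the modules, and apply Proposition~\ref{p:invertible} to $\St_\xi$ with $D=\Om$. By Lemma~\ref{l:negative}, a non-zero product of homogeneous Tate classes has at most one factor of negative degree. So the cohomological degrees occurring in a finitely generated subalgebra of $\A(\Om)$ are bounded below. Hence, for large $m$, every morphism $k\to\Om^{\ttt m}$ in $\langle\F\rangle$ is zero in $\St_\xi$, which means that its class is killed by $\xi$. Now apply Lemma~\ref{l:integral}.
\end{proof}

\section{Orbifolds over $\Z$ and in characteristic $p$}\label{s:main}

We keep the notation of Section~\ref{s:tate}.

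\begin{theorem}\label{t:main}
Let $G$ be a finite group whose Sylow $p$-subgroups are not cyclic. Then there are an even unimodular lattice $L$ and a faithful action of $G$ on $V_{L,\Z}$ with the following property. For every commutative ring $R$ in which $p$ is not invertible, the vertex algebra $V_{L,R}^G$ is not finitely generated over $R$. In particular, it is not $C_2$-cofinite.
\end{theorem}

For $G=E$ we can be more precise. The group $E$ acts on $I_E\simeq\Z^{p^2-1}$ with determinant one, because translations of $E$ are even permutations.

\begin{theorem}\label{t:small}
Let $L$ be any even lattice containing $A_{p^2-2}$, and let $E$ act on $V_{L,\Z}$ through $\SL(I_E)$. Then $V_{L,R}^E$ is not finitely generated for any $R$ in which $p$ is not invertible.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:small}]
We first choose a subgroup $H\subset G$ with a surjection $H\to E$, and a $\Z G$-lattice $U$. In Theorem~\ref{t:small} we take $H=G=E$ and $U=I_E$.

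In Theorem~\ref{t:main}, recall that a non-cyclic $p$-group either contains $E$ or is a generalized quaternion group. In the first case let $H=E$, and let $X$ be the augmentation ideal of $\Z G$. Its restriction to $E$ is the sum of $I_E$ and a free module. In the second case $p=2$. Let $H$ be a quaternion subgroup of order $8$, identify its quotient by the center with $E$, and let $X=\Ind_H^GI_E$. In both cases $I_E$ is a direct summand of the $H$-module $X$. Put
$$
U=X\oplus\Z[G/H]\oplus\Z G\oplus\chi\oplus\Z^a .
$$
Here $\chi$ is the module of rank one which makes the determinant trivial, and $a\ge1$ is such that the rank $n$ of $U$ is prime to $p$. Let $L=D_N^+$, where $8\mid N$ and $N\ge n$. This lattice is even and unimodular and contains $A_{n-1}$. No element $g\ne1$ acts on $U$ by a scalar, so $G$ acts faithfully on $\mathfrak{sl}_n\subset V_{L,\Z}$.

We claim that no finitely generated subalgebra $W\subset V_{L,k}^G$ contains the image of $V_{L,\Z}^G$. Suppose that one does. Apply Proposition~\ref{p:reduction} with $R_0=\Zp$ and $Y=I_E\ttt\Zp$. We obtain a finite set $\F$ of $kH$-homomorphisms between words in $\Om$ and the $\La^j\bar U$ such that
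\begin{equation}\label{e:all}
\bar x\in\langle\F\rangle\quad\text{for all }x\in(I_E^{\ttt m})^E\text{ and all multiples $m$ of $n$}.
\end{equation}

If $H=E$, then $\bar U$ is, as an $E$-module, the sum of $\Om$ and a permutation module. By Lemma~\ref{l:split}(1), statement \eqref{e:all} contradicts Corollary~\ref{c:bound}.

If $H$ is the quaternion group, let $z$ be its central involution. For a $kH$-module $M$, define the $kE$-module
$$
B(M)=\Ker(1+z)/\im(1+z).
$$
The natural map $B(M)\ttt B(M')\to B(M\ttt M')$ is an isomorphism, since every $k\langle z\rangle$-module is a sum of trivial and free modules. So $B$ is a linear symmetric monoidal functor. It is the identity on modules where $z$ acts trivially, such as $\Om^{\ttt m}$. Thus \eqref{e:all} also holds with $B(\F)$ in place of $\F$. By Lemma~\ref{l:split}(2), this again contradicts Corollary~\ref{c:bound}. The claim is proved.

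Finally, suppose that $p$ is not invertible in $R$ and that $V_{L,R}^G$ is finitely generated. Choose a homomorphism from $R$ to a field $K\supset k$. The images of the generators lie in $V_{L,K}^G=V_{L,k}^G\ttt K$, hence in $W\ttt K$ for some finitely generated $W\subset V_{L,k}^G$. Then the image of $V_{L,\Z}^G$ lies in $(W\ttt K)\cap V_{L,k}=W$, contrary to the claim.
\end{proof}

\begin{example}
The lattice $E_8$ contains $A_2$ and $A_7$. So $(\Z/2)^2$ and $(\Z/3)^2$ act on $V_{E_8,\Z}$ with invariants which are not finitely generated.
\end{example}

\begin{remark}
In Theorem~\ref{t:small} the failure occurs only at the prime $p$. Over $R=\Z[1/p,e^{2\pi i/p}]$ the group $E$ is conjugate in $\SL_n(R)$ to a diagonal subgroup. Hence $V_{L,R}^E\simeq V_{L_0,R}$ for a sublattice $L_0\subset L$ whose index is a power of $p$. This algebra is $C_2$-cofinite by Lemma~\ref{l:C2}.
\end{remark}

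\begin{corollary}\label{c:chain}
In the situation of Theorem~\ref{t:small}, the vertex algebra $V_{L,k}^E$ has an infinite strictly increasing chain of ideals. In particular, it has infinite length as a module over itself.
\end{corollary}
\begin{proof}
Put $V=V_{L,k}$, and let $J_e$ be the set of $v\in V^E$ whose class in $\Ht^0(E,V)$ is killed by $t_1^e$. For $a\in V^E$ the maps $v\mapsto a_{(j)}v$ and $v\mapsto v_{(j)}a$ commute with $E$. So $J_0\subset J_1\subset\cdots$ are ideals.

Fix $e$. By Lemma~\ref{l:integral}, for a large multiple $m$ of $2n$ there is $x\in(\Om^{\ttt m})^E$ with $t_1^e[x]\ne0$. By Lemma~\ref{l:negative}, $t_1^{e'}[x]=0$ for some $e'$. Embed $\Om^{\ttt m}$ as a summand in a sum of copies of $V$, using Lemma~\ref{l:summands}(2). The components of $x$ lie in $J_{e'}$, and not all of them lie in $J_e$.
\end{proof}

\section{Families of actions}\label{s:family}

If the action is allowed to depend on two parameters, the condition on Sylow subgroups can be dropped.

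\begin{theorem}\label{t:family}
Let $G$ be any finite group of order divisible by $p$, and let $R=\Fp[s,t]$. Then there are an even unimodular lattice $L$ and a faithful $R$-linear action of $G$ on $V_{L,R}$ such that $V_{L,R}^G$ is not finitely generated over $R$.
\end{theorem}

The proof needs a replacement for $\Om$. Let $C=\langle g\rangle\subset G$ have order $p$. Let $Y$ be the free $R$-module with basis $f_1,f_2,e_1,\dots,e_{p-1}$, and let $\theta=g-1$ act by
$$
\theta f_1=se_1,\qquad\theta f_2=te_1,\qquad\theta e_i=e_{i+1}\quad(e_p=0).
$$
The vector $w=tf_1-sf_2$ is invariant. After inverting either $s$ or $t$, the module $Y$ is the direct sum of the line spanned by $w$ and a free module over the group ring. The same then holds for $Y^{\ttt m}$ and $w^{\ttt m}$.

\begin{lemma}\label{l:torsion}
Let $0\ne\xi\in R$. For all large $m$, the $R$-module $\Ht^0(C,Y^{\ttt m})$ has a torsion element which is not killed by $\xi$.
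\end{lemma}
\begin{proof}
Choose $N\ge1$ with $\xi(s,s^N)\ne0$, and let $m>\deg\xi(s,s^N)$. Put $h=t-s^N$ and $M=Y^{\ttt m}$. Modulo $h$ we have $w=sw'$, where $w'=s^{N-1}f_1-f_2$ is invariant. An invariant vector has norm zero, so it defines a class in $\Ht^{-1}$. Let $x$ be the image of $[w'^{\ttt m}]$ under the connecting map
$$
\Ht^{-1}(C,M/hM)\to\Ht^0(C,M).
$$
Then $hx=0$.

Suppose that $\xi x=0$. Then $\xi[w'^{\ttt m}]$ is the reduction of a class $y\in\Ht^{-1}(C,M)$. After inverting $s$ or $t$, the module $\Ht^{-1}(C,M)$ is free with basis $[w^{\ttt m}]$. So in both localizations $y=r[w^{\ttt m}]$, with $r\in R[s^{-1}]\cap R[t^{-1}]=R$. Reducing modulo $h$ and inverting $s$, we get $\xi(s,s^N)=s^mr(s,s^N)$. This is impossible by the choice of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:family}]
Put
$$
U=\Ind_C^GY\oplus R[G/C]\oplus RG\oplus\chi\oplus R^a,
$$
and choose $\chi$, $a$ and $L$ as in the proof of Theorem~\ref{t:main}. The $C$-module $Y$ is visible in $U$. Suppose that $V_{L,R}^G$ is finitely generated, and let $\F$ be given by Proposition~\ref{p:reduction} with $R_0=R$.

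Consider the category of $RC$-modules which are finitely generated and projective over $R$, with morphisms $\Ht^0(C,\Hom_R(M,M'))$. For $0\ne\xi\in R$, let $\mathcal Q_\xi$ be its quotient by the morphisms killed by $\xi$. In $\mathcal Q_\xi$ we have $\End(\one)=R$.

We check that, for a suitable $\xi$, the module $Y$ is invertible in $\mathcal Q_\xi$ and all $\La^jU$ are sums of invertible objects. As a $C$-module, $U$ is the sum of a permutation module and of twists of $Y$ by automorphisms of $C$. Exterior powers of a permutation module are sums of trivial and free modules. So it suffices to consider $M=\La^jY$. Let $K$ be the fraction field of $R$. Then
$$
M\ttt K\simeq\La^j(KC)\oplus\La^{j-1}(KC),
$$
which is either free, or the sum of $K$ and a free module. In the first case $\id_M$ is a torsion class. In the second case $M\ttt M^*=R\oplus T$ with $T\ttt K$ free, so $\id_T$ is a torsion class. Thus $M$ is zero or invertible in $\mathcal Q_\xi$ for a suitable $\xi$.

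By Proposition~\ref{p:invertible}, the images of all $\Ht^0(C,Y^{\ttt m})$ with $n\mid m$ lie in one subalgebra $\A_0\subset\A(Y)$, generated over $R$ by finitely many elements which commute up to units. Such an algebra is Noetherian. Its $R$-torsion is an ideal, so it is killed by a single non-zero $\xi'\in R$. Hence $\xi\xi'$ kills the torsion of $\Ht^0(C,Y^{\ttt m})$ whenever $n\mid m$. This contradicts Lemma~\ref{l:torsion}.
\end{proof}

\section{Finite supergroups}\label{s:super}

Finite symmetries with non-semisimple representation theory also exist over $\C$, namely finite supergroups. An action of the purely odd supergroup $\C^{0|2}$ on a vertex superalgebra is a pair of anticommuting odd derivations of square zero. The invariants are their common kernel.

Let $V=V_{E_8,\C}\ttt V_{\Z,\C}$ be the vertex superalgebra of the unimodular lattice $E_8\oplus\Z$. The second factor is generated by odd fields
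$$
b(z)=\sum b_mz^{-m-1},\qquad c(z)=\sum c_mz^{-m},\qquad [b_m,c_l]=\delta_{m+l,0}.
$$
We use the conformal vector for which $b$ and $c$ have weights $1$ and $0$. The weight spaces are finite-dimensional, but $V_0$ is spanned by $\one$ and $c$, so this grading is not of CFT type.

\begin{theorem}\label{t:super}
There is an action of $\C^{0|2}$ on $V$, fixing the conformal vector, whose algebra of invariants is not finitely generated.
\end{theorem}
\begin{proof}
Choose an isotropic plane $\Pi\subset E_8\ttt\C$ which is not orthogonal to any non-zero lattice vector. This is possible, since each such vector excludes a proper closed subset of the irreducible variety of isotropic planes. For $J\in\Pi$ put
$$
Q_J=(J\ttt c)_{(0)}=\sum_m J(m)\,c_{-m}.
$$
These are odd derivations. They anticommute because $\Pi$ is isotropic. They kill the conformal vector because $J\ttt c$ is primary of weight one. Let $W$ be their common kernel.

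The $Q_J$ preserve the weights and the decomposition $V=\bigoplus_{\la\in E_8}V^\la$. The anticommutator $[Q_J,b_0]=J(0)$ acts on $V^\la$ by the scalar $(J,\la)$. Hence
\begin{equation}\label{e:exact}
W\cap V^\mu\subset\im Q_J\quad\text{if }(J,\mu)\ne0 .
\end{equation}
The lowest weight space of $V^\la$ is spanned by $e^\la\ttt\one$ and $v_\la=e^\la\ttt c$, and $Q_J$ acts on it as $(J,\la)c_0$. So $v_\la\in W$, and $v_\la\notin\im Q_J$ if $(J,\la)=0$.

Suppose that $W$ is generated by finitely many vectors $u^i\in V^{\mu_i}$. The map $E_8\to\Pi^*$ is injective and its image spans $\Pi^*$. So the non-zero points of the image lie on infinitely many lines through the origin. Choose $\la\ne0$ whose image is not proportional to the image of any non-zero $\mu_i$, and choose $0\ne J\in\Pi$ with $(J,\la)=0$. By \eqref{e:exact}, every generator with $\mu_i\ne0$ lies in $\im Q_J$.

A product \eqref{e:product} which lies in $V^\la$ contains such a generator, and all its other factors are killed by $Q_J$. So this product lies in $\im Q_J$. Thus $v_\la\in\im Q_J$, a contradiction.
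\end{proof}

\end{document}
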